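\documentclass[a4paper,12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\def\<{\langle}\def\>{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CBV}{\mathit{CBV}[0,1]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A short proof of existence and uniqueness\\ for pathwise It\=o differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mishura and Schied constructed functions with prescribed local quadratic variation by proving a Doss--Sussmann theorem for differential equations in F\"ollmer's pathwise It\=o calculus. We give a short proof of their theorem, under a slightly weaker hypothesis. The main observation is that a solution, when pulled back along the flow of the volatility function, has bounded variation, and that this can be seen from one first derivative. The calculation that yields existence then also yields uniqueness. The only tool from pathwise It\=o calculus is F\"ollmer's formula for a single integrator.
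\end{abstract}

\section{Introduction}

F\"ollmer~\cite{Foellmer} showed that It\=o's formula holds for every continuous function $x$ that has a continuous quadratic variation $\<x\>$ along a fixed sequence of partitions. Applications of his calculus to model-free hedging, starting with Bick and Willinger~\cite{BickWillinger}, call for trajectories $z$ with $d\<z\>_t=\sigma^2(t,z(t))\,dt$. Mishura and Schied~\cite{MS} obtained such trajectories as solutions of the pathwise It\=o differential equation
\begin{equation}\label{IDE}
dz(t)=\sigma(t,z(t))\,dx(t)+b(t,z(t))\,dA(t),\qquad z(0)=z_0,
\end{equation}
where $A$ is continuous and of bounded variation. Their main theorem~\cite[Theorem 2.12]{MS} states that~\eqref{IDE} has exactly one solution. As in the work of Doss~\cite{Doss} and Sussmann~\cite{Sussmann}, this solution is $z(t)=\phi(t,B(t),x(t))$, where $\phi$ is the flow of $\sigma$ and $B$ solves a Stieltjes integral equation.

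The delicate part is uniqueness. In~\cite{MS}, one starts from an arbitrary solution $z$ and computes the dynamics of its pull-back $\phi(t,z(t),-x(t))$. This requires the quadratic variation $\<z\>$, the covariation $\<z,x\>$, the two-dimensional It\=o formula, and the associativity theorem for the F\"ollmer integral~\cite[Theorem 13]{Schied}, which converts integrals with respect to $z$ into integrals with respect to $x$. Identities for the first and second derivatives of the inverse flow are then needed to recognize the result. The Stieltjes equation itself is solved by means of Tonelli approximations, the Arzel\`a--Ascoli theorem, and a generalized Gronwall inequality.

The purpose of this note is to show that the dynamics of the pull-back need not be computed. Our proof has three short steps.
\begin{enumerate}[\rm(A)]
\item The Stieltjes equation has exactly one solution, by a single application of the contraction principle.
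\item If $B$ has bounded variation, then $\phi(t,B(t),x(t))$ solves~\eqref{IDE} if \emph{and only if} $B$ solves the Stieltjes equation.
\item The pull-back of every solution has bounded variation. Indeed, it is a smooth function of $x$ and of paths of bounded variation, and its derivative in the direction of $x$ vanishes along the path.
\end{enumerate}
No integral with respect to $z$ is ever formed. Covariations, the multidimensional It\=o formula, the associativity theorem, and the second-order identity for the inverse flow therefore all drop out.

The transformation and the pull-back go back to~\cite{Doss,Sussmann}, the ``if'' part of (B) is the existence argument of~\cite{MS}, and (A) uses a weighted norm in the manner of Bielecki~\cite{Bielecki}. Our contribution is (C) and its combination with the ``only if'' part of (B). Step (C) starts from the fact that a F\"ollmer integral is itself a function of $x$ and of paths of bounded variation, which was noted by Schied~\cite[proof of Theorem 13]{Schied}. Keeping track of a derivative in the direction of the driver is familiar from Gubinelli's controlled paths~\cite{Gubinelli}, although no result of that theory is used here.

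Related equations for stochastic integrals defined by regularization were studied in~\cite{RussoVallois,Zaehle,CovielloRusso}. In~\cite{ErramiRusso,Radchenko}, a form of associativity is made part of the definition of a solution. The argument closest to ours that we know is due to Nourdin~\cite[Section 2]{Nourdin}. For a fractional Brownian driver, he considers solutions that are functions of the driver and of a $C^1$ path. He identifies such a function with the flow by assuming that both it and $\sigma$ are analytic, and then compares drift terms as in (B). For H\"older exponents above $1/3$, Nourdin and Simon~\cite{NourdinSimon} avoid analyticity by a fixed-point argument involving L\'evy areas. Step (C) needs neither analyticity nor H\"older continuity.

Section~\ref{prelim section} recalls F\"ollmer's formula and the notion of a solution. The theorem and its consequence for quadratic variation are stated in Section~\ref{IDE section} and proved in Section~\ref{proofs section}.

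\section{Main results}

\subsection{Preliminaries}\label{prelim section}

We fix finite partitions $\T_1\subset\T_2\subset\cdots$ of $[0,1]$ with mesh tending to zero. For $s\in\T_n$, we write $s'$ for the next point of $\T_n$, with $1':=1$. Throughout, $x\in C[0,1]$ is such that its \emph{quadratic variation}
$$\<x\>_t:=\lim_{n\uparrow\infty}\sum_{s\in\T_n,\,s\le t}(x(s')-x(s))^2$$
exists for all $t\in[0,1]$ and is continuous in $t$. The space of continuous functions of bounded variation is denoted by $\CBV$. Subscripts on functions of several variables denote partial derivatives. For an open set $U\subset\R^m\times\R$, the class $C^{1,2}(U)$ consists of all $f=f(\mathbf a,u)$ in $C^1(U)$ for which $f_{uu}$ exists and is continuous on $U$.

\begin{definition}\label{admissible def}
An \emph{admissible integrand} for $x$ is a function of the form $\eta(t)=f_u(\mathbf D(t),x(t))$, where $f\in C^{1,2}(U)$, the components of $\mathbf D=(D_1,\dots,D_m)$ lie in $\CBV$, and $(\mathbf D(t),x(t))\in U$ for all $t$.
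\end{definition}

This is~\cite[Definition 2.8]{MS}, which is taken from~\cite{Schied}. As usual, continuity of $f_{uu}$ is meant jointly in all variables. It is used in this sense in~\cite{Schied}, and hence in~\cite{MS}, and the convention is spelled out in~\cite{Hirai}.

\emph{F\"ollmer's pathwise It\=o formula} states that, in the situation of Definition~\ref{admissible def}, the limit
\begin{equation}\label{integral}
\int_0^t\eta(s)\,dx(s):=\lim_{n\uparrow\infty}\sum_{s\in\T_n,\,s\le t}\eta(s)(x(s')-x(s))
\end{equation}
exists for all $t\in[0,1]$ and satisfies
\begin{equation}\label{Ito}
\begin{split}
f(\mathbf D(t),x(t))&=f(\mathbf D(0),x(0))+\int_0^t\eta(s)\,dx(s)\\
&\quad+\sum_{k=1}^m\int_0^tf_{a_k}\,dD_k(s)+\frac12\int_0^tf_{uu}\,d\<x\>_s,
\end{split}
\end{equation}
with the derivatives evaluated at $(\mathbf D(s),x(s))$; see~\cite{Foellmer} and~\cite[Theorem 9]{Schied}. (The case of general $U$ reduces to $U=\R^{m+1}$ by a smooth cutoff, as $(\mathbf D,x)$ has compact range.) The second line of~\eqref{Ito} consists of Stieltjes integrals with continuous integrands, and so
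\begin{equation}\label{Ito BV}
f(\mathbf D,x)-\int_0^{\cdot}f_u(\mathbf D(s),x(s))\,dx(s)\in\CBV.
\end{equation}

The next definition is~\cite[Definition 2.10]{MS}.

\begin{definition}\label{solution def}
Let $\sigma,b\in C([0,1]\times\R)$, $A\in\CBV$, and $z_0\in\R$. We say that $z\in C[0,1]$ \emph{solves}~\eqref{IDE} if $\sigma(\cdot,z(\cdot))$ is an admissible integrand for $x$ and, for all $t\in[0,1]$,
\begin{equation}\label{IDE integral}
z(t)=z_0+\int_0^t\sigma(s,z(s))\,dx(s)+\int_0^tb(s,z(s))\,dA(s).
\end{equation}
\end{definition}

\subsection{Solving pathwise It\=o differential equations via the Doss--Sussmann transformation}\label{IDE section}

We call $g:[0,1]\times\R\to\R$ \emph{locally Lipschitz} if $g(\tau,\cdot)$ is Lipschitz on each bounded interval, uniformly in $\tau\in[0,1]$. We say that $g$ has \emph{linear growth} if $|g(\tau,\xi)|\le c(1+|\xi|)$ on $[0,1]\times\R$ for some constant $c$.

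The \emph{flow} of $\sigma=\sigma(\tau,\xi)$, with $\tau$ frozen, is defined by
\begin{equation}\label{flow}
\phi_u(\tau,\xi,u)=\sigma(\tau,\phi(\tau,\xi,u)),\qquad\phi(\tau,\xi,0)=\xi.
\end{equation}
The Stieltjes equation mentioned in the introduction is
\begin{equation}\label{Stieltjes}
B(t)=z_0+\int_0^t\frac{b(s,\phi)}{\phi_\xi}\,dA(s)-\int_0^t\frac{\phi_\tau}{\phi_\xi}\,ds-\frac12\int_0^t\frac{\phi_{uu}}{\phi_\xi}\,d\<x\>_s,
\end{equation}
where $\phi$ and its derivatives are evaluated at $(s,B(s),x(s))$.

\begin{theorem}\label{main thm}
Let $x(0)=0$ and $A\in\CBV$, and let $b\in C([0,1]\times\R)$ be locally Lipschitz with linear growth. Let $I\supset[0,1]$ be an open interval, and let $\sigma\in C^2(I\times\R)$ be such that $\sigma_\xi$ is bounded and $\sigma_\tau$ has linear growth. Then, for every $z_0\in\R$:
\begin{enumerate}[\rm(a)]
\item The flow $\phi$ is defined on all of $I\times\R\times\R$, and $\phi$ and $\phi_u$ are of class $C^2$.
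\item Equation~\eqref{Stieltjes} has exactly one solution $B\in C[0,1]$.
\item Equation~\eqref{IDE} has exactly one solution, namely $z(t)=\phi(t,B(t),x(t))$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 2.12 of~\cite{MS} is the case in which $\sigma_\tau$ is bounded; the flow time $u$ is called $t$ there. Allowing linear growth takes no additional work. It covers the time-inhomogeneous Black--Scholes coefficient $\sigma(\tau,\xi)=v(\tau)\xi$ of~\cite[Example 2.14]{MS}, for which $\sigma_\tau$ is unbounded unless $v$ is constant.
\end{remark}

The following formula, contained in~\cite[Proposition 2.11]{MS}, is an ingredient of the original uniqueness proof. We do not use it, but recover it from the theorem.

\begin{corollary}\label{qv cor}
The solution in Theorem~\ref{main thm} satisfies $\<z\>_t=\int_0^t\sigma^2(s,z(s))\,d\<x\>_s$ for all $t\in[0,1]$.
\end{corollary}

\section{Proofs}\label{proofs section}

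\subsection{An auxiliary fixed-point result}

\begin{lemma}\label{fixed point lemma}
Let $z_0\in\R$ and $A_1,\dots,A_d\in\CBV$, and let $g_1,\dots,g_d\in C([0,1]\times\R)$ be locally Lipschitz with linear growth. Then the map $\Gamma:C[0,1]\to\CBV$ given by
$$\Gamma B(t):=z_0+\sum_{i=1}^d\int_0^tg_i(s,B(s))\,dA_i(s)$$
has exactly one fixed point.
\end{lemma}

\begin{proof}
Let $V(t)$ be the sum of the total variations of the $A_i$ on $[0,t]$. Since $V$ is continuous, $\lambda\int_0^te^{\lambda V}\,dV=e^{\lambda V(t)}-1$ for all $\lambda$. Let $c$ be a common growth constant of the $g_i$. For $R\ge1+|z_0|$, consider the nonempty closed set
$$K_R:=\big\{B\in C[0,1]\,\big|\,1+|B(t)|\le Re^{cV(t)}\text{ for all }t\big\}.$$
It is mapped into itself by $\Gamma$, because for $B\in K_R$,
$$1+|\Gamma B(t)|\le R+cR\int_0^te^{cV}\,dV=Re^{cV(t)}.$$
Let $L$ be a common Lipschitz constant of the $g_i$ for $|\xi|\le Re^{cV(1)}$. The norm $\|B\|:=\max_te^{-2LV(t)}|B(t)|$ is equivalent to the supremum norm, and for $B,\widetilde B\in K_R$,
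$$|\Gamma B(t)-\Gamma\widetilde B(t)|\le L\|B-\widetilde B\|\int_0^te^{2LV}\,dV\le\frac12\|B-\widetilde B\|\,e^{2LV(t)}.$$
Thus $\Gamma$ is a contraction on $K_R$ and has exactly one fixed point there. Any two continuous functions lie in a common $K_R$, so the fixed point is unique in $C[0,1]$.
\end{proof}

\subsection{Proofs of the results stated in Section~\ref{IDE section}}

\begin{proof}[Proof of Theorem~\ref{main thm}]
(a) Since $\sigma(\tau,\cdot)$ is globally Lipschitz,~\eqref{flow} has a unique solution for all $u\in\R$. The flow of a $C^2$ vector field is jointly $C^2$ in time and initial value and has the group property~\cite[Theorem 6.1]{Teschl}. Applied to the vector field $(0,\sigma)$ on $I\times\R$, this gives $\phi\in C^2$, hence $\phi_u=\sigma(\tau,\phi)\in C^2$, and
\begin{equation}\label{group}
\phi(\tau,\phi(\tau,\xi,v),u)=\phi(\tau,\xi,u+v).
\end{equation}

(b) Differentiating~\eqref{flow} in $\xi$ and in $\tau$ gives $\partial_u\phi_\xi=\sigma_\xi(\tau,\phi)\phi_\xi$ and $\partial_u\phi_\tau=\sigma_\xi(\tau,\phi)\phi_\tau+\sigma_\tau(\tau,\phi)$, with initial values $1$ and $0$. Therefore, at $(\tau,\xi,u)$,
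\begin{equation}\label{variational}
\phi_\xi=\exp\Big(\int_0^u\sigma_\xi(\tau,\phi(\tau,\xi,v))\,dv\Big),\qquad
\frac{\phi_\tau}{\phi_\xi}=\int_0^u\frac{\sigma_\tau(\tau,\phi(\tau,\xi,v))}{\phi_\xi(\tau,\xi,v)}\,dv.
\end{equation}
We restrict attention to $\tau\in[0,1]$ and $|u|\le\max_t|x(t)|$. Then $\phi_\xi$ and $1/\phi_\xi$ are bounded by~\eqref{variational}, and so $\phi=O(1+|\xi|)$. Since $\sigma_\xi$ is bounded and $b$, $\sigma$, and $\sigma_\tau$ have linear growth, the three functions
$$\frac{b(\tau,\phi)}{\phi_\xi},\qquad-\frac{\phi_\tau}{\phi_\xi},\qquad-\frac{\phi_{uu}}{2\phi_\xi}=-\frac{\sigma_\xi(\tau,\phi)\,\sigma(\tau,\phi)}{2\phi_\xi}$$
are $O(1+|\xi|)$, uniformly in $\tau$ and $u$. They are continuous and locally Lipschitz in $\xi$, again uniformly, because $b$ is so and $\phi$, $\phi_\tau$, $\phi_{uu}$, and $1/\phi_\xi$ are $C^1$. Setting $u=x(\tau)$ thus gives functions $g_1,g_2,g_3$ to which Lemma~\ref{fixed point lemma} applies. With $A_1=A$, $A_2(t)=t$, and $A_3=\<x\>$, equation~\eqref{Stieltjes} reads $B=\Gamma B$. Hence it has exactly one solution, and this solution lies in $\CBV$.

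(c) \emph{Step 1: Let $B\in\CBV$ be arbitrary with $B(0)=z_0$. Then $z(t):=\phi(t,B(t),x(t))$ solves~\eqref{IDE} if and only if $B=\Gamma B$.}

By~\eqref{flow}, we have $z(0)=z_0$, and $\sigma(t,z(t))=\phi_u(t,B(t),x(t))$ is an admissible integrand. We apply~\eqref{Ito} with $f=\phi$ and $\mathbf D(t)=(t,B(t))$. With $\phi$ and its derivatives evaluated at $(s,B(s),x(s))$, this yields
\begin{align*}
&z(t)-z_0-\int_0^t\sigma(s,z(s))\,dx(s)-\int_0^tb(s,z(s))\,dA(s)\\
&\qquad=\int_0^t\phi_\xi\,dB(s)+\int_0^t\phi_\tau\,ds+\frac12\int_0^t\phi_{uu}\,d\<x\>_s-\int_0^tb(s,\phi)\,dA(s)\\
&\qquad=\int_0^t\phi_\xi\,d(B-\Gamma B)(s).
\end{align*}
The last expression is an ordinary Stieltjes integral whose integrand is continuous and strictly positive. It therefore vanishes for all $t$ if and only if the signed measure $d(B-\Gamma B)$ is zero. As $B(0)=z_0=\Gamma B(0)$, this means that $B=\Gamma B$.

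\smallskip
\emph{Step 2: Every solution $z$ of~\eqref{IDE} is of the form $z(t)=\phi(t,B(t),x(t))$ for some $B\in\CBV$ with $B(0)=z_0$.}

Put $B(t):=\phi(t,z(t),-x(t))$. Then $B(0)=z_0$, and $z(t)=\phi(t,B(t),x(t))$ by~\eqref{group}. It remains to show that $B\in\CBV$. By admissibility, $\sigma(t,z(t))=f_u(\mathbf D(t),x(t))$ with $f\in C^{1,2}(U)$ and $\mathbf D$ as in Definition~\ref{admissible def}. Comparing~\eqref{Ito BV} with~\eqref{IDE integral} shows that
$$E:=z-f(\mathbf D,x)\in\CBV.$$
Thus $B(t)=h(t,E(t),\mathbf D(t),x(t))$, where
$$h(\tau,y,\mathbf a,u):=\phi\big(\tau,\,y+f(\mathbf a,u),\,-u\big).$$
Since $\phi\in C^2$, the function $h$ belongs to $C^{1,2}(I\times\R\times U)$, and
$$h_u(t,E(t),\mathbf D(t),x(t))=\phi_\xi(t,z(t),-x(t))\,\sigma(t,z(t))-\phi_u(t,z(t),-x(t)).$$
The right-hand side is zero, because differentiating~\eqref{group} with respect to $v$ at $v=0$ gives $\phi_\xi(\tau,\xi,u)\,\sigma(\tau,\xi)=\phi_u(\tau,\xi,u)$. Now apply~\eqref{Ito BV} to $h$. The integral occurring there vanishes by~\eqref{integral}, and what remains is $B\in\CBV$.

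\smallskip
By Steps 1 and 2, the solutions of~\eqref{IDE} are precisely the functions $\phi(t,B(t),x(t))$ with $B=\Gamma B$. So (c) follows from (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{qv cor}]
Let $\eta(s):=\sigma(s,z(s))=\phi_u(s,B(s),x(s))$. The mean value theorem and the uniform continuity of $\phi_u$ on compact sets give a constant $M$ and numbers $\varepsilon_n\to0$ such that, for $s\in\T_n$,
\begin{align*}
z(s')-z(s)&=\eta(s)(x(s')-x(s))+r_n(s),\\
|r_n(s)|&\le\varepsilon_n|x(s')-x(s)|+M\big(s'-s+|B(s')-B(s)|\big).
\end{align*}
Since $\<x\>_1$ is finite and $B\in\CBV$, we get $\sum_{s\in\T_n}r_n(s)^2\to0$. On $[0,t]$, the measures $\sum_{s\in\T_n,\,s\le t}(x(s')-x(s))^2\delta_s$ converge weakly to $d\<x\>$, because their distribution functions converge pointwise. Hence
$$\sum_{s\in\T_n,\,s\le t}\eta(s)^2(x(s')-x(s))^2\longrightarrow\int_0^t\eta(s)^2\,d\<x\>_s,$$
and the triangle inequality for the Euclidean norm completes the proof.
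\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BickWillinger} A.~Bick and W.~Willinger. Dynamic spanning without probabilities. \emph{Stochastic Process. Appl.}, 50:349--374, 1994.

\bibitem{Bielecki} A.~Bielecki. Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires. \emph{Bull. Acad. Polon. Sci. Cl. III}, 4:261--264, 1956.

\bibitem{CovielloRusso} R.~Coviello and F.~Russo. Nonsemimartingales: stochastic differential equations and weak Dirichlet processes. \emph{Ann. Probab.}, 35:255--308, 2007.

\bibitem{Doss} H.~Doss. Liens entre \'equations diff\'erentielles stochastiques et ordinaires. \emph{Ann. Inst. H. Poincar\'e Sect. B}, 13:99--125, 1977.

\bibitem{ErramiRusso} M.~Errami and F.~Russo. $n$-covariation, generalized Dirichlet processes and calculus with respect to finite cubic variation processes. \emph{Stochastic Process. Appl.}, 104:259--299, 2003.

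\bibitem{Foellmer} H.~F\"ollmer. Calcul d'It\^o sans probabilit\'es. In \emph{S\'eminaire de Probabilit\'es XV}, Lecture Notes in Math. 850, pages 143--150. Springer, 1981.

\bibitem{Gubinelli} M.~Gubinelli. Controlling rough paths. \emph{J. Funct. Anal.}, 216:86--140, 2004.

\bibitem{Hirai} Y.~Hirai. Remarks on F\"ollmer's pathwise It\^o calculus. \emph{Osaka J. Math.}, 56:631--660, 2019.

\bibitem{MS} Y.~Mishura and A.~Schied. Constructing functions with prescribed pathwise quadratic variation. \emph{J. Math. Anal. Appl.}, 442:117--137, 2016. Numbering as in arXiv:1511.04678, version of April 12, 2016.

\bibitem{Nourdin} I.~Nourdin. A simple theory for the study of SDEs driven by a fractional Brownian motion, in dimension one. In \emph{S\'eminaire de Probabilit\'es XLI}, Lecture Notes in Math. 1934, pages 181--197. Springer, 2008.

\bibitem{NourdinSimon} I.~Nourdin and T.~Simon. Correcting Newton--C\^otes integrals by L\'evy areas. \emph{Bernoulli}, 13:695--711, 2007.

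\bibitem{Radchenko} V.~Radchenko. Stratonovich-type integral with respect to a general stochastic measure. arXiv:1606.05792, 2016.

\bibitem{RussoVallois} F.~Russo and P.~Vallois. Stochastic calculus with respect to continuous finite quadratic variation processes. \emph{Stochastics Stochastics Rep.}, 70:1--40, 2000.

\bibitem{Schied} A.~Schied. Model-free CPPI. \emph{J. Econom. Dynam. Control}, 40:84--94, 2014.

\bibitem{Sussmann} H.~J. Sussmann. On the gap between deterministic and stochastic ordinary differential equations. \emph{Ann. Probab.}, 6:19--41, 1978.

\bibitem{Teschl} G.~Teschl. \emph{Ordinary Differential Equations and Dynamical Systems}. Graduate Studies in Mathematics 140. American Mathematical Society, 2012.

\bibitem{Zaehle} M.~Z\"ahle. Integration with respect to fractal functions and stochastic calculus II. \emph{Math. Nachr.}, 225:145--183, 2001.

\end{thebibliography}

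\end{document}
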